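\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Round--Query Trade-off\\
for Matching with Demand Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of
[Mehra, Mukhopadhyay and Shah 2026]. It states that, with $k$ rounds of
$O(n^{1+\delta})$ demand queries, the best randomised approximation factor for
bipartite matching lies between $\Omega(n^{(1-k\delta)/(2k)}/k)$ and
$O(n^{(1-k\delta)/(k+1)}/k)$. We cover the whole range of parameters, together with the
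constant-probability and high-probability forms.

\noindent\textbf{Lower bound.}
We produce the hard graph by thinning a complete bipartite graph $k$ times, and in
round $r$ we reveal the result of the first $r-1$ thinnings. All rounds then look
alike, and the cost of a query is a single geometric series. No posterior probability
is estimated and no record of certified non-edges is kept.

\noindent\textbf{Upper bound.}
We shorten the existing analysis of the greedy algorithm by stopping the count at the
target size. One first-moment inequality then gives both the expected-size and the
constant-probability guarantee.
\end{abstract}

\section{Introduction}

Allocating items to agents who each want a single item is a bipartite matching problem
in which the allocator does not know the graph. A basic question, raised by Dobzinski,
Nisan and Oren~\cite{DNO}, is how good an allocation can be found after a few rounds of
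interaction with the agents.

\smallskip\noindent\textbf{The Demand Query Model.}
In the model of Nisan~\cite{Nisan}, the allocator presents an agent (a left vertex)
with a ranking of the items (the right vertices) and learns the agent's
highest-ranked neighbour. It thereby also learns that all items ranked higher are
non-neighbours. This negative information is the main obstacle to proving lower bounds.

\smallskip\noindent\textbf{Approximate Bipartite Matching.}
With $n$ vertices per side, the protocol of~\cite{DNO} gives an
$O(n^{1/(k+1)})$-approximation in $k$ rounds of $n$ queries. Mehra, Mukhopadhyay and
Shah~\cite{MMS} recently improved this by a factor of $k$ and proved a lower bound of
$\Omega(n^{1/(2k)}/k)$. Their lower bound argument is already much simpler than the
earlier ones through communication complexity~\cite{ANRW,BO}, and it is the only proof
of this trade-off that we know of. We simplify it further.

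\subsection{Our results}

We reprove the following theorem. Approximation factors below one are to be read as one.

\begin{theorem}[Few rounds~\cite{MMS}]\label{thm:main}
Let $1\le k\le\log_2 n$ and $-1\le\delta\le 1/k$, and put
$\beta=\frac1{2k}-\frac\delta2$. Consider randomised algorithms with $k$ rounds and
$O(n^{1+\delta})$ demand queries per round.
\begin{itemize}
\item Every such algorithm has approximation factor $\Omega(n^{\beta}/k)$, whether the
guarantee is required in expectation or with probability $2/3$.
\item For every such algorithm and every fixed $c>0$, there is a graph with a matching
of size at least $n/10$ on which, with probability at least $1-n^{-c}$, the output is
invalid or has size $O(kn^{1-\beta}\sqrt{\log n}+k\log n)$.
\item Some such algorithm has approximation factor $O(n^{(1-k\delta)/(k+1)}/k)$ in
expectation and, if $\delta\ge0$, also with probability at least $2/3$.
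\end{itemize}
\end{theorem}

For $\delta=0$, the first and third items are the main result
\cite[Theorem~2]{MMS}. Its general forms are \cite[Theorems~6--8]{MMS}, and
Theorems~\ref{thm:lb} and~\ref{thm:ub} below give all three with explicit constants.
Table~\ref{tab:compare} shows which parts of the original proof are no longer needed.
We do not treat the separate results of~\cite{MMS} on deterministic algorithms,
Demand-OR queries and $(2+\varepsilon)$-approximation.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
\textbf{Task} & \textbf{Previous proof~\cite{MMS}} & \textbf{This work}\\
\midrule
Conditioning on past rounds
 & Factorisation of the transcript event, and Bayes' rule for the hidden layers
 & Unrevealed coins are fresh\\
Handling non-edges
 & Per-vertex counts, thresholds $n^{r/k}$, nested residual sets and a charging argument
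 & Not needed\\
Cost of a round
 & Two estimates that depend on the round
 & One geometric series, the same in every round\\
Large optimum
 & Greedy process, coupling and Chernoff bounds
 & First moment\\
Greedy with probability $2/3$
 & Exponential supermartingale
 & First moment\\
\bottomrule
\end{tabularx}
\caption{The two proofs side by side.}\label{tab:compare}
\end{table}

\subsection{Related Work}

Lower bounds in the stronger blackboard model were proved for one round in~\cite{DNO}
and for several rounds in~\cite{ANRW,BO}. Nisan's deterministic adversary~\cite{Nisan}
cuts long queries short with a small set of vertices and concedes these vertices to the
algorithm, as we also do.

Up to a small change in the layer probabilities, our hard distribution is the layered
distribution of~\cite{MMS}. The idea that one dense layer obstructs each round is also
theirs. Disclosing one level of a hidden structure per round is a familiar device in
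lower bounds on adaptivity~\cite{KUW,BS,LLV}. Our contribution is to generate all the
layers from one nested sequence of graphs, and to analyse the algorithm by revealing
that sequence.

For the upper bound, the algorithm is that of~\cite{DNO}, adapted to general budgets as
in~\cite{MMS}. We also take from~\cite{MMS} the idea of summing conditional success
probabilities and applying the AM--GM inequality to a telescoping product of degrees.
A related argument about falling degrees appears in~\cite[Lemma~B.13]{BCGS}. Here we
add only a standard stopping argument and a common treatment of all budgets.

\subsection{Organisation}

Section~\ref{sec:overview} sketches the ideas and Section~\ref{sec:prelim} fixes the
model. Sections~\ref{sec:lb} and~\ref{sec:ub} prove the lower and the upper bound. They
use no result from the papers above.

\section{Technical overview}\label{sec:overview}

\paragraph{Randomised lower bound.}
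Start from the complete bipartite graph. In each of $k$ steps, a random $p$-fraction of
the right vertices \emph{freeze} and keep their current edges for good. Every edge at
an unfrozen vertex survives the step with probability $\rho=n^{-1/k}$. If $kp\le1/2$,
the final graph has a matching of linear size with constant probability.

Suppose that in round $r$ the algorithm knows the graph after $r-1$ steps. A query at
$u$ runs through the remaining neighbours of $u$, and cannot get past one that freezes
in step $r$. It therefore passes at most $1/p$ undecided neighbours on average. All but
$\rho/p$ of them lose their edge to $u$ in step $r$, and we are about to disclose those
deletions anyway. We concede the other $\rho/p$ vertices to the algorithm, together with
the frozen ones. A round of $q$ queries thus costs $pn+q\rho/p$ vertices, which is
$2\sqrt{qn\rho}$ for the best $p$.

\paragraph{Randomised upper bound.}
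Fix a target size $x$ and count only the first $x$ edges that greedy finds. The
conditional probabilities of finding such an edge have expected sum at most $x$. In a
run that misses the target, this sum is $\Omega(kq\mu/(nx^{1/k}))$, where $\mu$ is the
optimum. By Markov's inequality, such runs are rare for a suitable $x$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Graphs are bipartite, with sides $L$ and $R$ of size $n$. We write $N(v)$ for the
neighbourhood of $v$ in the input graph $G$, and $\mu(G)$ for its maximum matching size.

\paragraph{The Demand Query Model.}
A query $(u,\sigma)$ consists of $u\in L$ and an ordering $\sigma$ of $R$. Its answer is
the first vertex of $N(u)$ in $\sigma$, or $\bot$ if $N(u)$ is empty. The queries of a
round may depend only on earlier rounds and on the algorithm's random tape. At the end
the algorithm outputs a set $M$ of pairs. As in~\cite{MMS}, its value is $W=|M|$ if $M$
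is a matching of $G$, and $W=0$ otherwise. The algorithm has approximation factor
$\alpha$ in expectation if $\E W\ge\mu(G)/\alpha$ for all $G$, and with probability
$2/3$ if $\Pr[W\ge\mu(G)/\alpha]\ge2/3$ for all $G$.

\paragraph{Probabilistic Tools.}
We use the principle of deferred decisions: if independent coins are revealed one after
another, each chosen according to the values seen so far, then the unrevealed coins keep
their original joint distribution. For the high-probability bound we also need that a
binomial variable $Z$ satisfies
\begin{equation}\label{eq:chernoff}
  \Pr[Z>2\E Z+2\lambda]\le e^{-\lambda}\qquad(\lambda>0).
\end{equation}
This is Markov's inequality for $2^Z$, whose mean is at most $e^{\E Z}$.

\section{A Randomised \texorpdfstring{$k$}{k}-round Lower Bound}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $1\le k\le\log_2n$ and $q\ge1$ be integers, and put $m=\sqrt{qn^{1-1/k}}$. The
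following hold for every randomised algorithm with $k$ rounds and at most $q$ demand
queries per round.
\begin{enumerate}
\item[(a)] There is a graph $G$ with $\mu(G)\ge n/10$ on which $\E W\le45km$.
\item[(b)] Let $0<\eta<1$ and $\lambda=\ln(60kq/\eta)$. There is a graph $G$ with
$\mu(G)\ge n/10$ on which $\Pr[W>6k(m\sqrt\lambda+\lambda)]\le\eta$.
\end{enumerate}
\end{theorem}

For $q=O(n^{1+\delta})$ we have $m=O(n^{1-\beta})$. Part (a) then gives the first item
of Theorem~\ref{thm:main}, because factor $\alpha$ with probability $2/3$ implies factor
$3\alpha/2$ in expectation. Part (b) with $\eta=n^{-c}$ gives the second item.

\subsection{The Hard Distribution}

Put $\rho=n^{-1/k}\le1/2$, and let $0<p\le1/(2k)$ be a parameter.

\begin{definition}\label{def:hard}
Let $G_0$ be the complete bipartite graph, with no vertex frozen. For $r=1,\dots,k$,
\emph{step $r$} turns $G_{r-1}$ into $G_r$ as follows.
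\begin{itemize}
\item \textbf{Freezing.} Each unfrozen right vertex becomes permanently frozen with
probability $p$.
\item \textbf{Thinning.} Each edge whose right endpoint is still unfrozen survives with
probability $\rho$ and is deleted otherwise. Edges at frozen vertices are kept.
\end{itemize}
The input is $G=G_k$.
\end{definition}

All coins are independent and tossed in advance: for each step there is one for every
right vertex and one for every pair in $L\times R$. The \emph{coins of $v\in R$} are its
own coins and those of the pairs $uv$, over all steps. They determine $N(v)$.

\begin{lemma}\label{lem:matching}
$\Pr[\mu(G)\ge n/10]\ge1/15$.
\end{lemma}

\begin{proof}
A right vertex never freezes with probability $(1-p)^k\ge1/2$, and it then keeps each
edge with probability $\rho^k=1/n$. So for every pair $uv$,
\[
  \Pr[N(v)=\{u\}]\ge\frac12\cdot\frac1n\Bigl(1-\frac1n\Bigr)^{n-1}\ge\frac1{2en}.
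\]
For fixed $u$ these events are independent, so $u$ has a neighbour of degree one with
probability at least $1-e^{-1/(2e)}>1/6$. All such $u$ can be matched simultaneously.
Hence $n/6\le\E\mu(G)\le n/10+n\Pr[\mu(G)\ge n/10]$.
\end{proof}

\subsection{Revealing the Coins}

Fix a deterministic algorithm. To \emph{open} a right vertex is to reveal all its coins.
Vertices not yet opened are \emph{closed}, and initially all right vertices are closed.
In round $r=1,\dots,k$ we do the following.
\begin{enumerate}
\item Reveal all coins of the steps before $r$, which determine $G_{r-1}$. Then reveal
the freezing coins of step $r$.
\item For each query $(u,\sigma)$ of the round, go through the closed neighbours of $u$
in $G_{r-1}$ in the order $\sigma$. Stop at the first frozen one, if there is one, and
call it the \emph{blocker} of the query. The query \emph{tests} the pair $uv$ for each
unfrozen vertex $v$ passed on the way. Reveal the step-$r$ coins of all tested pairs.
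\item Open every closed vertex that is frozen or lies in a tested pair that survives
step $r$.
\end{enumerate}

\subsection{Helper Lemmas}

The first lemma shows, by induction on $r$, that the queries of each round are
determined by coins revealed in earlier rounds. The principle of deferred decisions
therefore applies.

\begin{lemma}\label{lem:answers}
The coins revealed by the end of round $r$ determine the answers of round $r$.
\end{lemma}

\begin{proof}
Consider a query $(u,\sigma)$. Its blocker is a neighbour of $u$ in $G$. So it suffices
to know whether $uv\in G$ for every $v$ before the blocker in $\sigma$, or for every $v$
if there is no blocker. If such a $v$ is open at the end of the round, we know $N(v)$.
If it is still closed, then either $uv\notin G_{r-1}$, or $uv$ was tested and did not
survive. In both cases $uv\notin G$.
\end{proof}

In round $r$, let $F_r$ be the number of closed vertices that freeze, $T_r$ the number
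of distinct tested pairs, and $S_r$ the number of these pairs that survive. At most
$F_r+S_r$ vertices are opened in the round.

\begin{lemma}\label{lem:round}
Given everything revealed before the freezing coins of step $r$, the variable $F_r$ is
binomial with mean at most $pn$, and each query of round $r$ tests $i$ or more pairs
with probability at most $(1-p)^i$. Given those freezing coins as well, $S_r$ is
binomial with mean $\rho T_r$.
\end{lemma}

\begin{proof}
At the first of these moments, every closed vertex is unfrozen and none of its step-$r$
coins has been revealed. This gives the law of $F_r$. The list of closed neighbours of
each query is already fixed, and the query tests $i$ pairs only if the first $i$ vertices
on the list all fail to freeze. Once the freezing coins are revealed, the tested pairs
are fixed, while their step-$r$ coins are still unrevealed. This gives the law of $S_r$.
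\end{proof}

If the output is a matching of $G$, let $H$ be the number of its edges whose right
endpoint is closed after round $k$. Otherwise let $H=0$. A matching uses each open vertex
at most once, so
\begin{equation}\label{eq:count}
  W\le\sum_{r=1}^k(F_r+S_r)+H.
\end{equation}

\begin{lemma}\label{lem:guess}
$\Pr[H\ge t]\le2^{-t}$ for every $t>0$. In particular, $\E H\le1$.
\end{lemma}

\begin{proof}
Condition on all revealed coins. By Lemma~\ref{lem:answers} this fixes the output. Say
that $h$ of its pairs have a closed right endpoint, so that $H\in\{0,h\}$. A closed
vertex never froze, so such a pair is an edge only if its step-$k$ coin says
``survive''. That coin is either unrevealed or says ``delete'', since otherwise the
vertex would have been opened. All $h$ pairs are therefore edges with probability at most
$\rho^h\le2^{-h}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

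\begin{proof}[Proof of (a)]
Take $p=m/n$, so that $pn=q\rho/p=m$. If $p>1/(2k)$, then $W\le n<2km$, and any graph
with a perfect matching will do. Otherwise draw $G$ from Definition~\ref{def:hard} and
fix the algorithm's random tape. By Lemma~\ref{lem:round},
\[
  \E[F_r+S_r]\le pn+\rho q\sum_{i\ge1}(1-p)^i\le pn+\frac{q\rho}{p}=2m.
\]
By~\eqref{eq:count} and Lemma~\ref{lem:guess}, $\E W\le2km+1\le3km$. Now average over
the tape. By Lemma~\ref{lem:matching}, $\E[W\mid\mu(G)\ge n/10]\le45km$, so some graph
with $\mu(G)\ge n/10$ satisfies the same bound.
\end{proof}

\begin{proof}[Proof of (b)]
Take $p=m\sqrt\lambda/n$, so that $pn=\lambda q\rho/p=m\sqrt\lambda$. As before, the
claim is trivial if $p>1/(2k)$, and otherwise we draw $G$ and fix the tape. By
Lemmas~\ref{lem:round} and~\ref{lem:guess} and by~\eqref{eq:chernoff}, each of the
following statements fails with probability at most $e^{-\lambda}$:
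\begin{itemize}
\item a given query tests at most $\lambda/p$ pairs;
\item in a given round, $F_r\le2pn+2\lambda$;
\item in a given round, $S_r\le2\rho T_r+2\lambda$;
\item $H\le2\lambda$.
\end{itemize}
There are at most $kq+2k+1\le4kq$ such statements, so they all hold except with
probability $4kqe^{-\lambda}=\eta/15$. When they hold, $T_r\le\lambda q/p$ for all $r$,
and~\eqref{eq:count} gives
\[
  W\le k(4m\sqrt\lambda+4\lambda)+2\lambda\le6k(m\sqrt\lambda+\lambda).
\]
Average over the tape and condition on $\mu(G)\ge n/10$. By Lemma~\ref{lem:matching}
the failure probability is now at most $\eta$, so it is at most $\eta$ for some fixed
graph with $\mu(G)\ge n/10$.
\end{proof}

\section{A Randomised \texorpdfstring{$k$}{k}-round Upper Bound}\label{sec:ub}

In this section $G$ is an arbitrary graph with $\mu=\mu(G)\ge1$.

\begin{theorem}\label{thm:ub}
Let $k,q\ge1$ be integers, and put $s=kq\mu/n$. Some randomised algorithm with $k$
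rounds of $q$ demand queries always outputs a matching, whose size $X$ satisfies
\[
  \E X\ge\tfrac1{48}\min\{\mu,\ s,\ s^{k/(k+1)}\}.
\]
If $q\ge n$, then $X$ itself is at least this large with probability at least $2/3$.
\end{theorem}

Since $\mu\le n$ and $kq\ge1$, both $\mu/s$ and $\mu/s^{k/(k+1)}$ are at most
$n/(kq)^{k/(k+1)}$. The approximation factor is therefore
$O(\max\{1,n/(kq)^{k/(k+1)}\})$. Taking $q=\lceil n^{1+\delta}\rceil$ and using
$k^{k/(k+1)}\ge k/2$ gives the third item of Theorem~\ref{thm:main}.

\subsection{The Algorithm}

Identify $L$ with $\{1,\dots,n\}$. For $j=1,\dots,q$, let $B_j$ be the set of left
vertices congruent to $j$ modulo $\min\{n,q\}$. If $q\ge n$, these sets are singletons
and each vertex lies in at least $\lfloor q/n\rfloor$ of them. If $q<n$, they partition
$L$ into parts of size at most $\lceil n/q\rceil$. In both cases,
\begin{equation}\label{eq:weight}
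  \sum_{j:\,u\in B_j}\frac1{|B_j|}\ge\frac q{2n}\qquad\text{for every }u\in L.
\end{equation}
Start with $M=\varnothing$, and call a vertex \emph{free} if $M$ does not cover it. Each
of the $k$ rounds runs as follows.
\begin{enumerate}
\item Independently for $j=1,\dots,q$, query a uniformly random vertex of $B_j$, with an
ordering that begins with the free right vertices in uniformly random order.
\item Go through the answers in the order $j=1,\dots,q$, adding a returned edge to $M$
whenever both its endpoints are still free.
\end{enumerate}

\subsection{A Helper Lemma}

\begin{lemma}\label{lem:stop}
For every integer $x$ with $1\le x\le\lceil\mu/4\rceil$,
\[
  \frac{s}{4x^{1/k}}\,\Pr[X<x]\le\E\min\{X,x\}.
\]
\end{lemma}

\begin{proof}
Call a query \emph{useful} if it adds one of the first $x$ edges of $M$. Expose the
queries in the order in which they are processed. Let $A$ be the sum, over all $kq$
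queries, of the probability that the query is useful given the earlier ones. Then
$A\ge0$ and $\E A=\E\min\{X,x\}$. It suffices to show that $A\ge s/(4x^{1/k})$ in every
run with $X<x$.

Fix such a run. Let $d_r(u)$ be the number of free neighbours of $u$ after $r$ rounds,
and let $U$ be the set of left vertices that are free at the end and have $d_k(u)\ge1$.
The output meets at most $2X$ edges of a maximum matching, so $|U|\ge\mu-2X\ge\mu/2$.
Each $u\in U$ loses at most $x-1$ free neighbours, so
$d_0(u)\le d_k(u)+x-1\le x\,d_k(u)$.

Query $j$ of round $r$ picks a given $u\in U\cap B_j$ with probability $1/|B_j|$, and
then returns a uniformly random one of $d_{r-1}(u)$ neighbours. Just before this query is
processed in our run, $u$ and at least $d_r(u)$ of those neighbours are free. Its term
in $A$ is therefore at least
$|B_j|^{-1}\sum_{u\in U\cap B_j}d_r(u)/d_{r-1}(u)$. By~\eqref{eq:weight} and the AM--GM
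inequality,
\[
  A\ge\frac q{2n}\sum_{u\in U}\sum_{r=1}^k\frac{d_r(u)}{d_{r-1}(u)}
   \ge\frac{kq}{2n}\sum_{u\in U}\Bigl(\frac{d_k(u)}{d_0(u)}\Bigr)^{1/k}
   \ge\frac{s}{4x^{1/k}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}

\begin{proof}
Put $y=\frac1{24}\min\{\mu,s^{k/(k+1)}\}$ and apply Lemma~\ref{lem:stop} with
$x=\lceil y\rceil$.

If $y\ge1$, then $x\le2y\le s^{k/(k+1)}/12$, and so
$\Pr[X<x]\le4x^{1+1/k}/s\le1/3$. Thus $X\ge y$ with probability at least $2/3$, and
$\E X\ge2y/3$.

If $y<1$, then $x=1$ and the lemma reads $\frac s4\Pr[X=0]\le\Pr[X\ge1]$. Hence
\[
  \E X\ge\Pr[X\ge1]\ge\frac s{s+4}\ge\frac12\min\Bigl\{1,\frac s4\Bigr\}
      \ge\frac12\min\Bigl\{y,\frac s4\Bigr\}.
\]
If moreover $q\ge n$, the first round queries every left vertex, so $X\ge1>y$ in every
run.
\end{proof}

\end{document}
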